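\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ad}{\mathfrak{a}}
\newcommand{\bd}{\mathfrak{b}}
\newcommand{\dd}{\mathfrak{d}}

\title{A short proof of the Gumbel limit for uniform change point tests in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jirak (2015) showed that the maximum of $d$ studentized CUSUM statistics of a weakly dependent time series has a Gumbel limit when $d$ grows polynomially with the sample size. We give a short, self-contained proof under weaker assumptions. Dependence between coordinates is removed by a normal comparison inequality for arbitrary events of correlated Brownian motions, which follows from two applications of It\^o's formula. Dependence in time is handled by one elementary maximal inequality, which serves both the Gaussian approximation and the estimation of the long run variances.
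\end{abstract}

\section{Introduction}

Large panels of time series, such as asset returns or the readings of a sensor network, are prone to breaks that affect only a few components. Given observations $X_k=(X_{k,1},\dots,X_{k,d})$, $1\le k\le n$, such breaks in the mean can be detected and attributed to their components through
\begin{equation}\label{stat}
T_d^{\widehat\sigma}=\max_{h\le d}B_{n,h}^{\widehat\sigma},\qquad
B_{n,h}^{\widehat\sigma}=\frac{1}{\widehat\sigma_h\sqrt n}\max_{k\le n}\Bigl|\sum_{j=1}^kX_{j,h}-\frac kn\sum_{j=1}^nX_{j,h}\Bigr|,
\end{equation}
where $\widehat\sigma_h^2$ estimates the long run variance of the $h$th component. Critical values come from the main theorem of Jirak \cite[Theorem 2.5]{J}: in the absence of breaks, $e_d(T_d^{\widehat\sigma}-f_d)$ is asymptotically Gumbel as $n,d\to\infty$, where
\begin{equation}\label{norming}
e_d=2\sqrt{2\log(2d)},\qquad f_d=e_d/4 .
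\end{equation}
The theorem requires only finitely many moments, polynomial decay of the dependence in time, and logarithmic decay of the correlations between components.

Let us review the available proofs. The original one is in the supplement to \cite{J}. As described in \cite[Remark 2]{WF}, it combines truncation and the Gaussian approximation of \cite{CCK13} with a blocking argument across the components. The closest later work is that of Wang and Feng \cite[Theorem 1]{WF}. They keep this reduction to Gaussian data and replace the blocking by inclusion--exclusion, which calls for the asymptotics of joint exceedance probabilities of every order. For a related monitoring statistic, G\"osmann, Stoehr, Heiny and Dette \cite{GSHD} use Gaussian approximation, comparison and anti-concentration inequalities, followed by the Chen--Stein method. Further Gumbel limits and Gaussian approximations for maxima of CUSUM-type statistics are given in \cite{DG,WZLF,BD}, under exponential or sub-Gaussian tail conditions.

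The proof below rests on two observations. First, Berman's comparison inequality \cite{Be,LLR} has a version for \emph{arbitrary} events of correlated Brownian motions (Theorem \ref{compare}). It reduces the Gaussian problem to the tail of a single Brownian bridge, so that no joint tail estimate, blocking or Poisson approximation is needed. The supermartingale in its proof is the one from Neveu's proof of hypercontractivity \cite{N}. We use the size of its drift as well as the sign. We have not found the resulting inequality in the literature.

Second, the time series is a sum over $m$ of $m$-dependent layers, and it is enough to bound each layer crudely. This decomposition is taken from Liu, Xiao and Wu \cite{LXW}; see also \cite{ZW}. It controls the variance estimator, and it lets us pass to a small number of long independent blocks, with no gaps and no truncation. Lindeberg's method with a smoothed maximum, as in \cite{C,CCK13}, then takes a few lines. No high-dimensional central limit theorem, anti-concentration bound or Nagaev inequality is invoked. The outside results we use are It\^o's formula and representation theorem, symmetrization, the inequalities of Doob, Burkholder and Hoeffding, and Kolmogorov's formula for the Brownian bridge.

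Section \ref{main} states the assumptions and results. Section \ref{examples} relates the correlation conditions to those of \cite{J}, one of which is printed without a necessary absolute value. Section \ref{proofs} contains all proofs.

\section{Methodology and main results}\label{main}

For a vector $y$, we let $|y|=\max_h|y_h|$. For a random variable or vector $Y$, we let $\|Y\|_q=(\E|Y|^q)^{1/q}$. Constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ do not depend on $n$, $d$ or any running index, and $c>0$ is a small constant of the same kind whose value may change. The sample size $n$ is always assumed to be large.

Under the null hypothesis, the data are integrable and of the form
\[
X_{k,h}=g_h(\varepsilon_k,\varepsilon_{k-1},\dots),\qquad k\in\mathbb Z,
\]
with measurable $g_h$ and i.i.d.\ innovations $\varepsilon_k$ in an arbitrary space. Let $X_{m,h}'$ be obtained from $X_{m,h}$ by replacing $\varepsilon_0$ with an independent copy. Wu's dependence coefficients \cite{W} are
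\[
a_m=\sup_h\|X_{m,h}-X_{m,h}'\|_p,\qquad m\ge0 .
\]
The $g_h$ may also depend on $n$, in which case the supremum extends over $n$. The long run covariances, variances and correlations are
\[
\gamma_{i,j}=\sum_{k\in\mathbb Z}\operatorname{Cov}(X_{0,i},X_{k,j}),\qquad
\sigma_h^2=\gamma_{h,h},\qquad \rho_{i,j}=\frac{\gamma_{i,j}}{\sigma_i\sigma_j}.
\]
The series converges absolutely under the following assumption; see \eqref{cov}.

\begin{assumption}[Temporal assumptions]\label{temporal}
For some $p\ge4$, $\ad>2$ and $\sigma^->0$:
\begin{itemize}
\item[(T1)] $a_m\lesssim(m+1)^{-\ad}$;
\item[(T2)] $\sigma_h\ge\sigma^-$ for all $h$.
\end{itemize}
\end{assumption}

We use the estimator of \cite{J}. With an integer bandwidth $b\asymp n^{\bd}$, $0<\bd<1$, and $\overline X_h=n^{-1}\sum_{k\le n}X_{k,h}$, it is
\[
\widehat\sigma_h^2=\sum_{|j|\le b}\frac1{n-|j|}\sum_{k=|j|+1}^n(X_{k,h}-\overline X_h)(X_{k-|j|,h}-\overline X_h).
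\]
If $\widehat\sigma_h^2\le0$, the statistic \eqref{stat} may be given any value.

\begin{assumption}[Spatial assumptions]\label{spatial}
There are a constant $\rho^+\in[0,1)$, numbers $\tau_d=o(1/\log d)$ and sets $\mathcal J\subset\{1,\dots,d\}$ with $\#\mathcal J/d\to1$ such that:
\begin{itemize}
\item[(S1)] $d\to\infty$ and $d\lesssim n^{\dd}$, where $\dd<(1-\bd)(p/2-1)$;
\item[(S2)] $|\rho_{i,j}|\le\rho^+$ for all distinct $i,j\in\mathcal J$;
\item[(S3)] $\max_{i\in\mathcal J}\#\{j\in\mathcal J:|\rho_{i,j}|>\tau_d\}\le d^{o(1)}$.
\end{itemize}
\end{assumption}

\begin{theorem}\label{gumbel}
Under Assumptions \ref{temporal} and \ref{spatial}, for every $x\in\R$,
\[
\lim_{n\to\infty}P\bigl(T_d^{\widehat\sigma}\le f_d+x/e_d\bigr)=\exp(-e^{-x}).
\]
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.5]{J}, together with the extensions to slowly growing $d$ and to $o(d)$ exceptional components in \cite[Remarks 2.4 and 2.6]{J}. That theorem assumes $p>4$, $\ad>5/2$ and
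\[
\dd<\min\{p/2-2,\ (1-\bd)p/2-1-\bd\},
\]
whereas the bound in (S1) equals $(1-\bd)p/2-1+\bd$. Its correlation conditions are treated in Section \ref{examples}. The form of (S3), which needs no ordering of the components, is due to \cite{WF}.
\end{remark}

Theorem \ref{gumbel} is assembled from three statements. Let $W_t=(W_{t,1},\dots,W_{t,d})$, $0\le t\le1$, be a Brownian motion with $\E W_{t,i}W_{t,j}=t\rho_{i,j}$. The first statement holds for every correlation matrix, singular or not.

\begin{theorem}\label{compare}
For each $h\le d$, let $A_h$ be an event in $\sigma(W_{t,h}:t\le1)$ with $P(A_h)=v\in(0,1/e]$. Then
\[
\Bigl|P\Bigl(\bigcap_{h\le d}A_h^c\Bigr)-(1-v)^d\Bigr|
\le32e\log(1/v)\sum_{i<j}|\rho_{i,j}|\,v^{2/(1+|\rho_{i,j}|)} .
\]
\end{theorem}

The other two statements need no condition on the correlations. Define $T_d^\sigma$ as in \eqref{stat}, with $\sigma_h$ in place of $\widehat\sigma_h$, and put
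\[
\B_h=\sup_{0\le t\le1}|W_{t,h}-tW_{1,h}|,\qquad \B^*=\max_{h\le d}\B_h .
\]

\begin{proposition}\label{variance}
Under Assumption \ref{temporal} and \textup{(S1)}, $\E\max_{h\le d}|\widehat\sigma_h^2/\sigma_h^2-1|\lesssim n^{-c}$.
\end{proposition}

\begin{proposition}\label{gauss}
Let $\delta=1/\log n$. Under Assumption \ref{temporal} and \textup{(S1)}, uniformly in $u\in\R$,
\[
P(\B^*\le u-4\delta)-o(1)\le P(T_d^\sigma\le u)\le P(\B^*\le u+4\delta)+o(1).
\]
\end{proposition}

\section{Examples}\label{examples}

\begin{example}[Decaying correlations]
Suppose that $|\rho_{i,j}|\le\varrho(|i-j|)$, where $\varrho(k)\log k\to0$. This is Berman's condition. It includes the assumption $\varrho(k)=C\log(k+2)^{-2-\epsilon}$, $\epsilon>0$, made in \cite{J}. Put $\omega_d=\sup_{k\ge\log d}\varrho(k)\log k$, so that $\omega_d\to0$. If $|i-j|>\max(\log d,d^{\sqrt{\omega_d}})$, then $|\rho_{i,j}|\le\sqrt{\omega_d}/\log d$. Hence (S3) holds with $\tau_d=\sqrt{\omega_d}/\log d$.
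\end{example}

\begin{example}[The absolute value in (S2)]
In \cite{J}, condition (S2) is printed as $\rho_{i,j}\le\rho^+$. It has to be read with an absolute value, as it is in \cite{DG,GSHD,WF}. Indeed, let the $X_{k,2j-1}$ be i.i.d.\ standard normal and let $X_{k,2j}=-X_{k,2j-1}$. All off-diagonal correlations are $0$ or $-1$, and they vanish for $|i-j|>1$, so the printed conditions hold. But $B_{n,2j}^{\widehat\sigma}=B_{n,2j-1}^{\widehat\sigma}$. Theorem \ref{gumbel}, applied to the $\lceil d/2\rceil$ odd components, shows that the limit with the norming \eqref{norming} is $\exp(-e^{-x}/2)$.
\end{example}

\section{Proofs}\label{proofs}

\subsection{Proof of Theorem \ref{compare}}

By It\^o's representation theorem, the martingale $M_{t,h}=P(A_h\mid W_{s,h},\,s\le t)\in[0,1]$ can be written as
\[
M_{t,h}=v+\int_0^tH_{s,h}\,dW_{s,h},\qquad \E\int_0^1H_{s,h}^2\,ds<\infty .
\]
We drop the time index. In the filtration of the whole vector $W$, the $M_h$ remain martingales, and $d\langle M_i,M_j\rangle=\rho_{i,j}H_iH_j\,dt$. The process $\prod_h(1-M_h)$ starts at $(1-v)^d$ and ends at the indicator of $\bigcap_hA_h^c$. On $[0,1]^d$, the function $\prod_h(1-x_h)$ has vanishing pure second derivatives, and its mixed second derivatives lie in $[0,1]$. It\^o's formula therefore gives
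\begin{equation}\label{ito}
\Bigl|P\Bigl(\bigcap_hA_h^c\Bigr)-(1-v)^d\Bigr|\le\sum_{i<j}|\rho_{i,j}|\,\E\int_0^1|H_iH_j|\,dt .
\end{equation}

Fix $i<j$ and put
\[
r=|\rho_{i,j}|,\qquad \kappa=\frac1{2\log(1/v)}\le\frac12,\qquad \theta=\frac{1-\kappa}{1+r}\in[1/4,1).
\]
The martingale $U_h=(M_h+v)/2$ starts at $v$ and stays in $[v/2,1]$. It satisfies $dU_h=U_hG_h\,dW_h$ with $G_h=H_h/(2U_h)$. By It\^o's formula, $V=(U_iU_j)^\theta$ is a martingale plus a drift with density
\[
\theta V\Bigl(\theta\rho_{i,j}G_iG_j-\frac{1-\theta}2(G_i^2+G_j^2)\Bigr)
\le-\theta(1-\theta-\theta r)V|G_iG_j|
\le-\frac{\theta\kappa}4|H_iH_j| .
\]
The last step uses $1-\theta-\theta r=\kappa$ and $V\ge U_iU_j$. Since $V$ starts at $v^{2\theta}$ and is nonnegative, and since $v^{-2\kappa}=e$, taking expectations yields
\[
\E\int_0^1|H_iH_j|\,dt\le\frac{4v^{2\theta}}{\theta\kappa}\le32e\log(1/v)\,v^{2/(1+r)} .
\]
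Inserting this into \eqref{ito} proves the theorem. \qed

\subsection{Moment bounds}

Products of vectors are taken coordinatewise from now on. For independent vectors, the next lemma is a known type of bound (cf.\ \cite[Lemma 8]{CCK15}), and the proof is the usual double symmetrization (cf.\ \cite{CGT}).

\begin{lemma}\label{maximal}
Let $q\ge2$, and let $Y_1,\dots,Y_N$ be centered $m$-dependent random vectors in $\R^d$ with $\|Y_{k,h}\|_q\le\lambda$ for all $k,h$. Then
\[
\Bigl\|\max_{k\le N}|Y_1+\dots+Y_k|\Bigr\|_q\le C_q(m+1)\lambda\log(2d)\bigl(N^{1/2}+(Nd)^{1/q}\bigr).
\]
\end{lemma}

\begin{proof}
Splitting the indices into residue classes modulo $m+1$, we may assume independence. By Doob's inequality, it then suffices to bound the full sum.

For independent vectors $Z_k$ in $L^s$, $s\ge1$, put $R(Z)=\max_h(\sum_kZ_{k,h}^2)^{1/2}$. Symmetrization gives $\|\sum_k(Z_k-\E Z_k)\|_s\le2\|\sum_k\pm Z_k\|_s$, with independent random signs. Given the $Z_k$, Hoeffding's inequality bounds the probability of $|\sum_k\pm Z_k|>tR(Z)$ by $2de^{-t^2/2}$. Hence
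\begin{equation}\label{symm}
\Bigl\|\sum_k(Z_k-\E Z_k)\Bigr\|_s\le C_s\sqrt{\log(2d)}\,\|R(Z)\|_s .
\end{equation}
Let $Y^*=\max_k|Y_k|$, so that $\|Y^*\|_q\le\lambda(Nd)^{1/q}$ and $R(Y^2)\le Y^*R(Y)$. Applying \eqref{symm} with $Z_k=Y_k^2$ and $s=q/2$, and then the Cauchy--Schwarz inequality, we get
\[
\|R(Y)\|_q^2\le N\lambda^2+C_{q/2}\sqrt{\log(2d)}\,\|Y^*\|_q\|R(Y)\|_q .
\]
Thus $\|R(Y)\|_q\le\lambda N^{1/2}+C_{q/2}\sqrt{\log(2d)}\,\lambda(Nd)^{1/q}$. Now apply \eqref{symm} with $Z_k=Y_k$ and $s=q$.
\end{proof}

The statistics are unchanged by shifting and rescaling a component, so we may assume $\E X_k=0$. We may also assume $\ad<3$. Put $S_k=X_1+\dots+X_k$, $\G_j=\sigma(\varepsilon_j,\varepsilon_{j+1},\dots)$ and
\[
D_k^m=\E[X_k\mid\G_{k-m}]-\E[X_k\mid\G_{k-m+1}],\qquad m\ge0 .
\]
Since $D_m^m=\E[X_m-X_m'\mid\G_0]$, stationarity gives $\|D_{k,h}^m\|_p\le a_m$. By martingale convergence, $X_k=\sum_{m\ge0}D_k^m$, and the series converges in $L^p$. In particular, for $k\ge1$,
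\begin{equation}\label{tail}
\bigl\|X_{k,h}-\E[X_{k,h}\mid\G_1]\bigr\|_p\le\sum_{m\ge k}a_m\lesssim k^{1-\ad}.
\end{equation}
As $X_0$ is independent of $\G_1$, it follows that
\begin{equation}\label{cov}
|\E X_{0,i}X_{k,j}|\lesssim(1+|k|)^{1-\ad},\qquad\text{and hence}\qquad
|K^{-1}\E S_{K,i}S_{K,j}-\gamma_{i,j}|\lesssim K^{2-\ad}
\end{equation}
for $K\ge1$. By (T2), dividing each component by $\sigma_h$ preserves (T1). So from now on $\sigma_h=1$ and $\gamma_{i,j}=\rho_{i,j}$.

For fixed $m$, the layer $(D_k^m)_k$ has two useful properties. It is a martingale difference sequence in reversed time. Burkholder's inequality thus gives, for complex numbers $z_k$,
\begin{equation}\label{burk}
\Bigl\|\sum_kz_kD_{k,h}^m\Bigr\|_p\lesssim a_m\Bigl(\sum_k|z_k|^2\Bigr)^{1/2}.
\end{equation}
It is also $m$-dependent, because $D_k^m$ is a function of $\varepsilon_{k-m},\dots,\varepsilon_k$. We apply Lemma \ref{maximal} to each layer and use $\sum_m(m+1)a_m<\infty$. Since (S1) gives $d\lesssim(n/b)^{p/2-1}$, we obtain
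\begin{equation}\label{sums}
\Bigl\|\max_{k\le K}|S_k|\Bigr\|_p\lesssim\bigl(K^{1/2}+(Kd)^{1/p}\bigr)\log n\lesssim K^{1/2}\log n
\qquad\text{for }K\ge n/b .
\end{equation}

\subsection{Proof of Proposition \ref{variance}}

Put $w_0=1/n$, $w_j=2/(n-j)$ for $1\le j\le b$, and $w_j=0$ for all other integers $j$. The vector of estimators and its uncentered version are
\[
\widehat\sigma^2=\sum_{k,l=1}^nw_{k-l}(X_k-\overline X)(X_l-\overline X),\qquad
Q=\sum_{k,l=1}^nw_{k-l}X_kX_l .
\]
At each lag $k-l=j$, centering changes the sum of the products by at most $4n^{-1}\max_{k\le n}|S_k|^2$. So $\E|\widehat\sigma^2-Q|\lesssim(b/n)\log^2n$ by \eqref{sums}. By \eqref{cov}, $\E Q_h=\sum_{|j|\le b}\E X_{0,h}X_{j,h}=1+O(b^{2-\ad})$. It remains to bound $Q-\E Q$.

Cut $\{1,\dots,n\}$ into $N=\lceil n/b\rceil$ consecutive intervals $I_1,\dots,I_N$ of length $b$, the last possibly shorter, and let $I_0=\emptyset$. Then $Q=\sum_{m,m'\ge0}\sum_{s\le N}Y_s^{m,m'}$, where, with $\widehat w(t)=\sum_jw_je^{-\mathrm ijt}$,
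\begin{align*}
Y_s^{m,m'}&=\sum_{k\in I_s}\ \sum_{l\in I_{s-1}\cup I_s}w_{k-l}D_k^mD_l^{m'}\\
&=\frac1{2\pi}\int_{-\pi}^{\pi}\widehat w(t)\Bigl(\sum_{k\in I_s}e^{\mathrm ikt}D_k^m\Bigr)\Bigl(\sum_{l\in I_{s-1}\cup I_s}e^{-\mathrm ilt}D_l^{m'}\Bigr)dt .
\end{align*}
The sequence $(w_j)$ has total variation $O(1/n)$. Summation by parts gives $|\widehat w(t)|\lesssim n^{-1}\min(b,1/|t|)$, and so $\int|\widehat w|\lesssim n^{-1}\log n$. By \eqref{burk} and the Cauchy--Schwarz inequality,
\[
\|Y_{s,h}^{m,m'}\|_{p/2}\lesssim a_ma_{m'}N^{-1}\log n .
\]
Moreover, $Y_s^{m,m'}$ involves only the $\varepsilon_t$ with $(s-2)b-m-m'<t\le sb$, so these vectors are $(m+m'+1)$-dependent in $s$. Lemma \ref{maximal} with $q=p/2$, applied after centering, gives
\[
\E|Q-\E Q|\lesssim\sum_{m,m'}(m+m'+2)a_ma_{m'}\,\bigl(N^{-1/2}+(d/N^{p/2-1})^{2/p}\bigr)\log^2n .
\]
This is $O(n^{-c})$ by (T1) and (S1). \qed

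\subsection{Proof of Proposition \ref{gauss}}

Let $L=\lfloor\sqrt b\rfloor$ and $K=\lfloor n/L\rfloor$. Then $K\ge n/b$ and $LK\le n<(L+1)K$. For $y=(y_1,\dots,y_L)\in(\R^d)^L$, define the discrete bridge and its maximum by
\[
\Lambda_l(y)=\sum_{j=1}^L\Bigl(\mathbf 1\{j\le l\}-\frac lL\Bigr)y_j,\qquad \Psi(y)=\max_{0\le l\le L}|\Lambda_l(y)| .
\]
We evaluate $\Psi$ at three sequences of blocks:
\[
\zeta_l=\frac{S_{lK}-S_{(l-1)K}}{\sqrt n},\qquad
\xi_l=\E[\zeta_l\mid\G_{(l-1)K+1}],\qquad
\eta_l=W_{l/L}-W_{(l-1)/L},
\]
where $W$ is taken independent of the data.

\medskip\noindent\emph{Step 1: passing to a grid.}
Let $\Omega=\max_{0\le l\le L}\max_{j\le K}|S_{lK+j}-S_{lK}|$. For $0\le k\le n$ and $l=\lfloor k/K\rfloor$, we have $|k/n-l/L|\le1/L$ and
\[
\Bigl(S_k-\frac knS_n\Bigr)-\sqrt n\,\Lambda_l(\zeta)
=(S_k-S_{lK})-\frac kn(S_n-S_{LK})-\Bigl(\frac kn-\frac lL\Bigr)S_{LK}.
\]
Each of the three terms on the right has norm at most $\Omega$. By \eqref{sums} and stationarity,
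\[
\E|T_d^\sigma-\Psi(\zeta)|\le3n^{-1/2}\|\Omega\|_p\lesssim L^{1/p-1/2}\log n\lesssim n^{-c}.
\]
Likewise, $|\B^*-\Psi(\eta)|\le2\Omega'$, where $\Omega'=\max_{0\le l<L}\sup_{0\le t\le1/L}|W_{l/L+t}-W_{l/L}|$. Since $P(\Omega'>t)\le2dLe^{-Lt^2/2}$, we get $P(|\B^*-\Psi(\eta)|>\delta)\to0$.

\medskip\noindent\emph{Step 2: independent blocks.}
The $\xi_l$ are centered and i.i.d., because they are functions of disjoint blocks of innovations. Summing \eqref{tail} over $k$ gives $\|\zeta_{l,h}-\xi_{l,h}\|_p\lesssim n^{-1/2}$. Therefore
\[
\E|\Psi(\zeta)-\Psi(\xi)|\le\sum_l\E|\zeta_l-\xi_l|\lesssim Ld^{1/p}n^{-1/2}\lesssim(b/n)^{1/p}.
\]
With Step 1, this shows $P(|T_d^\sigma-\Psi(\xi)|>\delta)\to0$.

By orthogonality, the covariance matrices of $\zeta_1$ and $\xi_1$ differ by that of $\zeta_1-\xi_1$, whose entries are $O(1/n)$. Using \eqref{cov} for the first bound below, and \eqref{sums} with Jensen's inequality for the second, we have
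\begin{equation}\label{moments}
\max_{i,j}|\E\xi_{1,i}\xi_{1,j}-\E\eta_{1,i}\eta_{1,j}|\lesssim\frac{n^{-c}}L,\qquad
\|\xi_1\|_3+\|\eta_1\|_3\lesssim\frac{\log n}{\sqrt L}.
\end{equation}

\medskip\noindent\emph{Step 3: Lindeberg's method.}
Let $\beta=\log^3n$, and put
\[
Z(y)=\sum_{l=0}^L\sum_{h=1}^d\sum_{\pm}\exp\bigl(\beta(\pm\Lambda_{l,h}(y)-u)\bigr),\qquad F=e^{-Z}.
\]
If $\Psi\le u-\delta$, then $Z\le2d(L+1)e^{-\log^2n}$. If $\Psi>u+\delta$, then $Z\ge e^{\log^2n}$. Thus, uniformly in $y$ and $u$,
\begin{equation}\label{sandwich}
\mathbf 1\{\Psi\le u-\delta\}-o(1)\le F\le\mathbf 1\{\Psi\le u+\delta\}+o(1).
\end{equation}
Fix $j$ and differentiate in the $d$ coordinates of $y_j$. Each exponent in $Z$ involves only one of these coordinates, with a coefficient in $[-\beta,\beta]$. So the absolute values of the partial derivatives of $Z$ of order $s$ sum to at most $\beta^sZ$. For $s=2,3$, the corresponding sum for $F$ is then at most $\beta^s(Z+3Z^2+Z^3)e^{-Z}\lesssim\beta^s$.

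Now replace the $\xi_j$ by the $\eta_j$, one at a time. At the $j$th replacement, expand $F$ to second order around $y_j=0$. The constant terms cancel, and the linear terms have mean zero. The quadratic terms and the remainders are bounded by \eqref{moments}, which gives
\[
|\E F(\xi)-\E F(\eta)|\lesssim L\Bigl(\beta^2\frac{n^{-c}}L+\beta^3\frac{\log^3n}{L^{3/2}}\Bigr)\to0
\]
uniformly in $u$. Together with Steps 1 and 2 and \eqref{sandwich}, this yields
\[
P(T_d^\sigma\le u-2\delta)\le\E F(\xi)+o(1)=\E F(\eta)+o(1)\le P(\B^*\le u+2\delta)+o(1).
\]
The same chain holds with $(T_d^\sigma,\xi)$ and $(\B^*,\eta)$ interchanged. \qed

\subsection{Proof of Theorem \ref{gumbel}}

Let $u=f_d+x/e_d$, so that $2u^2=\log(2d)+x+o(1)$. By Kolmogorov's formula, the events $A_h=\{\B_h>u\}$ have probability
\[
v=2\sum_{k\ge1}(-1)^{k-1}e^{-2k^2u^2}=\frac{e^{-x}+o(1)}d .
\]
The union of the $A_h$ with $h\notin\mathcal J$ has probability $o(1)$. We apply Theorem \ref{compare} to the components in $\mathcal J$. By (S2) and (S3), the pairs with $|\rho_{i,j}|>\tau_d$ contribute to the error at most a multiple of
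\[
d^{1+o(1)}\,d^{-2/(1+\rho^+)}\log d\to0 .
\]
Since $2/(1+r)\ge2-2r$, the other pairs contribute at most a multiple of
\[
d^2\,\tau_d\,d^{-2+2\tau_d}\log d\to0 .
\]
Hence $P(\B^*\le u)=(1-v)^{\#\mathcal J}+o(1)\to\exp(-e^{-x})$.

So $e_d(\B^*-f_d)$ is asymptotically Gumbel. As $e_d\lesssim\sqrt{\log n}$, we have $e_d\delta\to0$, and Proposition \ref{gauss} transfers the limit to $e_d(T_d^\sigma-f_d)$. In particular, $T_d^\sigma=O_P(e_d)$. Finally, by Proposition \ref{variance}, all $\widehat\sigma_h^2$ are positive with probability tending to one, and then
\[
e_d|T_d^{\widehat\sigma}-T_d^\sigma|\le e_dT_d^\sigma\max_{h\le d}|\sigma_h/\widehat\sigma_h-1|=O_P(n^{-c}\log n).
\]
The theorem follows from Slutsky's lemma. \qed

\end{document}
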